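\documentclass[twocolumn,amsmath,amssymb,floatfix,pra,aps]{revtex4}

\def\uK{{\ \mu{\rm K}}}
\def\uT{{\ \mu{\rm T}}}
\newcommand{\br}{{\bf r}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bn}{\hat{\bf n}}
\newcommand{\bw}{\hat{\boldsymbol\omega}}
\newcommand{\kT}{k_BT}

\begin{document}

\title{Optimal linear magnetic traps without a field zero for rapid evaporation of $^{87}$Rb}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how tightly a time-averaged magnetic field can confine a gas
if the field may never vanish, and we construct traps that reach the limit.
At fixed mean-square gradient, the best zero-free trap is linear in all three
directions and is $3\sqrt3\,\pi^3/128\approx1.26$ times denser than the bare
quadrupole trap. A magnetic guide rotating at the magic angle comes within 1\%
of this value. If the gradient is static and only uniform fields vary, the sharp
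ratio is $1/8$. In the standard model of evaporation, these traps cool faster
than any others in their classes. For $^{87}$Rb at an equivalent gradient of
1.6~T/m, the calculated spin-flip rate stays below $10^{-3}\ {\rm s}^{-1}$ from
$30\uK$ down to $3\uK$, with no trapping light. The work is theoretical.
\end{abstract}

\maketitle

The time needed to make a Bose-Einstein condensate (BEC) by evaporation depends
on how strongly the gas can be compressed without losing it. Lin
{\it et al.}~\cite{Lin} obtained $2\times10^6$ condensed $^{87}$Rb atoms in a
16~s cycle by starting in a magnetic quadrupole trap and finishing in a laser
beam. Chip and optical sources have since reached a few times $10^5$ atoms per
second, in smaller condensates~\cite{Rudolph,Herbst}.

The quadrupole trap compresses well because its potential is linear in every
direction, but atoms flip their spins at its field zero. These Majorana losses
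spoil evaporation near 20--$30\uK$~\cite{Lin,Dubessy}, and the usual remedies
give up confinement. The hybrid method lowers the gradient fivefold and hands
the cloud to a 3.5~W beam. An optical plug~\cite{Davis,Dubessy} pushes atoms out
of the densest region. The Ioffe-Pritchard trap~\cite{Pritchard} is harmonic
along one axis, and the time-orbiting potential (TOP) trap~\cite{Petrich} along
all three.

Two later time-averaged traps are closest to this work. Sackett and
Stickney~\cite{Sackett} proposed rotating a biased two-dimensional guide in a
plane. They noted that this field has no zero, and they analyzed its harmonic
core and its depth. Lesanovsky and von Klitzing~\cite{Lesanovsky} proposed time
averaging an rf-dressed potential, which Gildemeister
{\it et al.}~\cite{Gildemeister} realized. We borrow both mechanisms. Bounds are
known for the weakest trap that supports atoms against gravity~\cite{SackettLimit}
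and for the depth and bias field of static traps at given power~\cite{Liska}. We
know of none for the tightest time-averaged trap.

Here we find that optimum. The idea is to average the potential over a sphere,
where the absence of a zero restricts the singular values of the gradient matrix.
The resulting bound is attained by a guide whose axis visits all directions, and
this trap is tighter than the quadrupole it replaces. We then give a version with
a single rotation frequency and calculate the bias field it needs. These results
improve the trap on which rapid production rests. We have done no experiment and
do not claim a shorter measured cycle.

\section{Theory}

Consider $N$ classical atoms of mass $m$ in a potential $U$ with minimum zero.
Let $V_0=\int e^{-U/\kT}d^3r$ be the effective volume, $\Lambda$ the thermal
wavelength, and $\delta\kT$ the mean potential energy. The normalized density
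$\rho=e^{-U/\kT}/V_0$ has entropy $H=-\int\rho\ln\rho=\delta+\ln V_0$. The
entropy per atom, in units of $k_B$, is
\begin{equation}
s=\tfrac52+H-\ln(N\Lambda^3)=\tfrac52+\delta-\ln D ,
\label{eq:s}
\end{equation}
where $D=N\Lambda^3/V_0$ is the peak phase space density. Without gravity, a
quadrupole of axial gradient $B'$ has $\delta=3$ and volume
$V_q=32\pi(\kT/\mu B')^3$, where $\mu$ is the magnetic moment.

For evaporation we use the ergodic truncated-Boltzmann model of Luiten
{\it et al.}~\cite{Luiten}, at large trap depth $\eta\kT$. Put
$y=\eta-\frac52-\delta$. To leading order in $e^{-\eta}$, the loss rate per atom
is $\Gamma_{\rm ev}=(N/V_0)\sigma_{\rm el}\bar v\,ye^{-\eta}$, and each lost atom
carries energy $E=(\eta+1-1/y)\kT$. Here $\sigma_{\rm el}$ is the elastic cross
section and $\bar v=(8\kT/\pi m)^{1/2}$. Slow changes of the trap conserve $s$,
while atom loss gives $\kT\,d(Ns)=(E-\kT\ln D)\,dN$. With Eqn.~\ref{eq:s},
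\begin{equation}
\Gamma_{\rm ev}=\frac{\sigma_{\rm el}\bar v}{\Lambda^3}\,e^{-s}ye^{-y},\qquad
\frac{ds}{d\ln N}=\alpha\equiv y+1-\frac1y .
\label{eq:evap}
\end{equation}
A schedule $y(s)$ therefore fixes $N(s)$ in the same way for every trap. The trap
enters only through $\bar v/\Lambda^3\propto T^2$, so {\em the fastest trap is
the one with the highest temperature at given $s$ and $N$.}

We consider fields $G(t)\br+{\bf B}_u(t)$, with $G$ symmetric and traceless,
acting on a spin $F$ with a linear Zeeman shift. The uniform field ${\bf B}_u$
may include a part, such as a large bias with rf dressing, that rotates all spins
much faster than their Larmor frequencies differ. In the frame that follows this
fast rotation $Q$, the spin sees the effective field $A\br+\bh$. Here $\bh$ is
uniform, $A=MG$, and $M$ is the average of $Q^{-1}$ over the fast period.
Without dressing, $M=1$.

As in the TOP trap, the remaining time dependence is taken to be slow for the
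spin and fast for the atomic motion. Up to a constant,
\begin{equation}
U(\br)=\mu\langle|A(t)\br+\bh(t)|\rangle+mgz ,
\label{eq:U}
\end{equation}
where brackets denote the time average. We place the origin at the minimum of
$U$. To compare traps we fix the mean of $\|G\|^2={\rm Tr}\,G^2$, which measures
the energy of the gradient field in a ball:
\begin{equation}
\langle\|G\|^2\rangle=\tfrac32B'^2 .
\label{eq:cost}
\end{equation}
A static quadrupole of axial gradient $B'$ has the same value.

Our main result is the following. {\em If the effective field never vanishes
within a distance $R$ of the origin, then}
\begin{equation}
V_0\ \ge\ 8\pi l^3P(R/l)=\frac{128}{3\sqrt3\,\pi^3}\,V_q\,P(R/l),
\label{eq:main}
\end{equation}
where
\[
l=\frac{\kT}{f},\qquad f=\frac{\sqrt3\,\pi}{8}\mu B',
\]
and $P(x)=1-e^{-x}(1+x+x^2/2)$ tends to 1 for a distant zero. {\em If $G$ is the
static quadrupole and the effective field never vanishes where $|G\br|<X$, then}
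\begin{equation}
V_0\ \ge\ 8\,V_q\,P(\mu X/2\kT).
\label{eq:static}
\end{equation}
Neither constant can be improved.

To prove these bounds, fix an instant and let $\sigma_1\ge\sigma_2\ge\sigma_3$ be
the singular values of $A$. If $\sigma_3>0$, the field vanishes at some $\br_0$
with $|\br_0|\ge R$. Hence $|\bh|=|A\br_0|\ge\sigma_3R$, and this inequality also
holds trivially when $\sigma_3=0$. Let an overbar denote the average over unit
vectors $\bw$. For $r\le R$,
\begin{eqnarray*}
\Delta&\equiv&\overline{|rA\bw+\bh|}-|\bh|\\
&\le&\overline{\sqrt{r^2|A\bw|^2+|\bh|^2}}-|\bh|\\
&\le&\overline{\sqrt{r^2|A\bw|^2+\sigma_3^2R^2}}-\sigma_3R .
\end{eqnarray*}
The first inequality pairs $\bw$ with $-\bw$ and uses concavity of the square
root. The second holds because the middle line decreases with $|\bh|$.

Now put $p_i=\sigma_i-\sigma_3$. In the principal axes of $A$, the last square
root is the length of the four-component vector
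\[
r\,(p_1\omega_1,\,p_2\omega_2,\,0,\,0)+\sigma_3\,(r\bw,\,R).
\]
The triangle inequality, with $\sqrt{r^2+R^2}-R\le(\sqrt2-1)r$, gives
\begin{equation}
\Delta/r\le\overline{\sqrt{p_1^2\omega_1^2+p_2^2\omega_2^2}}+(\sqrt2-1)\sigma_3 .
\label{eq:lemma}
\end{equation}

For Eqn.~\ref{eq:main}, let $p=(p_1^2+p_2^2)^{1/2}$. The sine of the polar angle
averages to $\pi/4$. By concavity, the azimuthal factor averages to at most
$p/\sqrt2$. The first term of Eqn.~\ref{eq:lemma} is thus at most $\pi p/4\sqrt2$.
Since $\sqrt2-1<\pi/4\sqrt2$, we have $\Delta\le(\pi/4\sqrt2)(p+\sigma_3)r$.
Moreover,
\[
\|A\|^2=p^2+2\sigma_3(p_1+p_2)+3\sigma_3^2\ge(p+\sigma_3)^2,
\]
and $\|A\|\le\|G\|$ because $M$ is an average of rotations. We average over time,
using $\langle\|G\|\rangle\le\sqrt{3/2}\,B'$. Gravity averages to zero on the
sphere, so
\begin{equation}
\overline{U(r\bw)}-U(0)\le fr .
\label{eq:sphere}
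\end{equation}
Jensen's inequality on each sphere gives $V_0\ge4\pi\int_0^Rr^2e^{-r/l}dr$, which
is Eqn.~\ref{eq:main}.

For Eqn.~\ref{eq:static}, use ${\bf x}=G\br$ as the coordinate. Then
Eqn.~\ref{eq:lemma} applies with $A$ replaced by $M$ and $R$ by $X$. Write
$M=O_1\,{\rm diag}(\sigma_1,\sigma_2,\pm\sigma_3)\,O_2$ with rotations $O_{1,2}$.
The diagonal matrix is then itself an average of rotations $O$. Each of them obeys
\[
O_{11}+O_{22}-O_{33}=-{\rm Tr}\,[O\,{\rm diag}(-1,-1,1)]\le1,
\]
because no rotation has a trace below $-1$. For either sign it follows that
\[
p_1+p_2+\sigma_3=\sigma_1+\sigma_2-\sigma_3\le1 .
\]
Since $\overline{|\omega_i|}=\frac12$, the first term of Eqn.~\ref{eq:lemma} is at
most $(p_1+p_2)/2$. Also $\sqrt2-1<\frac12$, so $\Delta\le|{\bf x}|/2$. Jensen's
inequality and $|\det G|=B'^3/4$ now give Eqn.~\ref{eq:static}.

The evaporation speed depends on $H$ rather than on $V_0$, so we also need an
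entropy bound. Suppose that the effective field vanishes nowhere, so that $A$ is
singular at all times. Define
\[
u({\bf a})=\mu\langle|A{\bf a}|\rangle+mga_z,\qquad Z=\int e^{-u/\kT}d^3a .
\]
The preceding arguments with $\bh=0$ give $Z\ge8\pi l^3$ in general, and
$Z\ge8V_q$ for a static quadrupole. The triangle inequality gives
$\rho(\br+{\bf a})\ge\rho(\br)e^{-u({\bf a})/\kT}$.

We use the Pr\'ekopa-Leindler inequality~\cite{Gardner}. It states that if
$0<\lambda<1$ and nonnegative functions satisfy
$w((1-\lambda){\bf x}+\lambda{\bf y})\ge w_1({\bf x})^{1-\lambda}w_2({\bf y})^\lambda$,
then $\int w\ge(\int w_1)^{1-\lambda}(\int w_2)^\lambda$. Because
$u(\lambda{\bf y})=\lambda u({\bf y})$, the hypothesis holds for $w=\rho$,
$w_1({\bf x})=\rho((1-\lambda){\bf x})^{1/(1-\lambda)}$ and $w_2=e^{-u/\kT}$.
Therefore
\[
0\ge(1-\lambda)\ln\left[\frac{\int\rho^{1/(1-\lambda)}}{(1-\lambda)^3}\right]+\lambda\ln Z .
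\]
The first order in $\lambda$ reads
\begin{equation}
H\ge3+\ln Z .
\label{eq:H}
\end{equation}
This is an anisotropic form of Fujita's logarithmic Sobolev
inequality~\cite{Fujita}. Inserting it in Eqn.~\ref{eq:s} gives
\begin{equation}
s\ge\tfrac{11}{2}+\ln\frac{8\pi l^3}{N\Lambda^3},
\label{eq:Tmax}
\end{equation}
with $8V_q$ in place of $8\pi l^3$ for a static quadrupole. The right side
increases as $\frac92\ln T$, so this is an upper bound on $T$ at given $s$ and
$N$. By Eqn.~\ref{eq:evap}, {\em for every schedule $y(s)$, no zero-free trap
evaporates faster than the potential $U=fr$.} For a static quadrupole the
limiting potential is $U=\mu|G\br|/2$.

Both potentials can be made. For the first, take a rotating orthonormal frame
$(\hat{\bf e}_1,\hat{\bf e}_2,\bn)$ and the field
\begin{equation}
{\bf B}=b'\left[(\hat{\bf e}_1\!\cdot\br)\hat{\bf e}_1
-(\hat{\bf e}_2\!\cdot\br)\hat{\bf e}_2\right]+b\,\bn ,
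\label{eq:guide}
\end{equation}
with $b'=\sqrt3B'/2$. This guide has no curl or divergence and satisfies
Eqn.~\ref{eq:cost}. Its magnitude obeys
\begin{equation}
|{\bf B}|^2=b'^2\left[r^2-(\bn\cdot\br)^2\right]+b^2\ge b^2 .
\label{eq:modB}
\end{equation}
Let $\bn$ cover the sphere uniformly. For example, sweep $n_z$ linearly back and
forth while the azimuth advances at an incommensurate rate. As $b\to0$, the
magnetic potential tends to $(\pi/4)\mu b'r=fr$.

For the second, keep $G$ static. Apply a large bias $B_0\bn$ and a resonant rf
field of amplitude $b$, circularly polarized about $\bn$. Then $M=\bn\bn^T$, and
the effective field has magnitude $[(\bn\cdot G\br)^2+b^2]^{1/2}$. If $\bn$ covers
the sphere uniformly and $b\to0$, the potential tends to $\mu|G\br|/2$. This is
the original quadrupole potential at half the gradient. With $\bn$ restricted to
a cone, the arrangement becomes that of Ref.~\cite{Gildemeister}.

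Without gravity, these limits give equality in Eqns.~\ref{eq:main},
\ref{eq:static} and~\ref{eq:Tmax}. Gravity multiplies the volume of the first
trap by $[1-(mg/f)^2]^{-2}$, which tends to 1 at large gradient. Allowing zeros
would gain little. In that case $\Delta\le\|A\|r/\sqrt3$ still holds, so
$V_0\ge V_q/\sqrt2$, only 11\% below the zero-free optimum.

Table~\ref{tab:compare} compares the traps. At equal $s$ and $N$, the time per
unit of entropy removed, relative to a loss-free quadrupole, is
\begin{equation}
\tau=\left(V_0e^{\delta-3}/V_q\right)^{4/9},
\label{eq:tau}
\end{equation}
with both volumes evaluated at the temperature of the trap in question.

For the TOP trap with bias $B_0$ we use the harmonic form
$U=\mu B'^2[(x^2+y^2)/16+z^2/2]/B_0$ and the depth $\mu B_0/4=\eta\kT$. These give
$V_0=10.0\,\eta^{3/2}V_q$ and $\delta=\frac32$. For an Ioffe-Pritchard trap with
gradient $b'$, axial curvature $b'/L$ and negligible bias,
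$V_0=3\pi l_\perp^2\sqrt{2\pi l_\perp L}$ and $\delta=\frac52$, where
$l_\perp=\kT/\mu b'$.

\begin{table}[t]
\caption{Volume and relative evaporation time at equal mean-square gradient,
without gravity. All entries except the TOP trap take the limit of small $b$.
The Ioffe-Pritchard entries use $L=1$~cm and $B'=1.6$~T/m.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lcc}
Trap & $V_0/V_q$ & $\tau$\\ \hline
TOP, $\eta=8$ & 227 & 5.7\\
Optimum for a static quadrupole & 8 & 2.5\\
Ioffe-Pritchard, $3\uK$ & 14 & 2.6\\
Ioffe-Pritchard, $30\uK$ & 4.5 & 1.6\\
Bare quadrupole, losses ignored & 1 & 1\\
Guide rotating in a plane & 0.89 & 0.95\\
Optimum for a modulated gradient & 0.794 & 0.90\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Proposed experiment}

We now specialize Eqn.~\ref{eq:guide} to a single rotation frequency. For
numerical values we take the conditions of Ref.~\cite{Lin}: $^{87}$Rb in
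$|F=1,m_F=-1\rangle$, with $B'=1.6$~T/m and $mg/\mu=0.305$~T/m.

\subsection{Magnetic trap}

Let $\bn$ precess about $\hat z$ at angular frequency $\Omega$ and polar angle
$\theta$. We use the Legendre expansion
\begin{eqnarray*}
\sqrt{1-x^2}&=&\frac\pi4\Big[1-\sum_{j=2,4,\ldots}c_jP_j(x)\Big],\\
c_j&=&\frac{2(2j+1)}{(j-1)(j+2)}\left[\frac{(j-1)!!}{j!!}\right]^2 .
\end{eqnarray*}
The $c_j$ decrease and sum to 1. By the addition theorem, the magnetic potential
at $b=0$ is $fr[1+\epsilon(\vartheta)]$, where $\vartheta$ is the polar angle of
$\br$ and
\[
\epsilon=-\sum_jc_jP_j(\cos\theta)P_j(\cos\vartheta).
\]
Its volume exceeds the optimum by the factor $\overline{(1+\epsilon)^{-3}}$. For
the planar rotation of Ref.~\cite{Sackett}, $\theta=\pi/2$ and this factor is
about 1.12.

As in magic-angle spinning in nuclear magnetic resonance~\cite{Andrew}, the choice
$\cos^2\theta=1/3$ removes the $j=2$ term. The $j=4$, 6 and 8 amplitudes are then
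$0.0547$, $-0.0141$ and $-0.0055$. The remaining $c_j$ are each below $0.0236$ and
sum to less than $0.135$. Using $|P_j|\le1$ and $\overline{P_j^2}=1/(2j+1)$, we
find $|\epsilon|<0.21$ and $\overline{\epsilon^2}<5.1\times10^{-4}$. Since
$\bar\epsilon=0$, Taylor's theorem gives
\begin{equation}
\overline{(1+\epsilon)^{-3}}\le1+\frac{6\,\overline{\epsilon^2}}{0.79^5}<1.01 .
\label{eq:onepercent}
\end{equation}

Let $x',y'$ be horizontal coordinates rotating at $\Omega$. The magic-angle field
is ${\bf B}=\nabla\Phi$, with
\begin{eqnarray}
\Phi&=&\frac{b'}{3}\Big[z^2-\frac{x^2+y^2}{2}-\sqrt2\,x'z+x'^2-y'^2\Big]\nonumber\\
&&+\frac{b}{\sqrt3}\big(\sqrt2\,x'+z\big).
\end{eqnarray}
It combines an ordinary static quadrupole of axial gradient 0.92~T/m, two pairs of
quadrupole windings driven in quadrature at $\Omega$ and $2\Omega$, and a small
bias. The oscillating gradients are the practical price of this trap. They call
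for compact coils and a chamber free of eddy currents.

\subsection{Bias field}

A nonzero $b$ rounds the tip of the potential. To bound the cost, put
$\beta=\mu b/\kT$. For $x\ge0$, the function $x-x^2/\sqrt{x^2+b^2}$ peaks at
$x^2/b^2=(\sqrt5-1)/2$, where it is less than $0.301\,b$. Equation~\ref{eq:modB}
therefore gives $\br\cdot\nabla U\ge u-0.301\mu b$.

By the virial theorem, the thermal mean of $\br\cdot\nabla U$ is $3\kT$. The mean
of $u$ is thus at most $3\kT(1+0.101\beta)$. Among densities with a given mean of
$u$, the Boltzmann density in the potential $u$ has the largest entropy. Since
$Z\propto T^3$,
\begin{equation}
H\le3+\ln Z+3\ln(1+0.101\beta).
\label{eq:round}
\end{equation}
The bias therefore lengthens evaporation by at most the factor
$(1+0.101\beta)^{4/3}$.

In return, the bias suppresses spin flips. We estimate them by integrating the
Landau-Zener probability over impact parameters, as is done for point
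zeros~\cite{Alarcon}. Let $\gamma=\mu/F\hbar$ and $\Omega_s=\Omega\sin\theta$. The
point at distance $\xi$ along the guide axis moves sideways at speed
$v_\xi=\Omega_s|\xi|$. For the $\xi$ that matter this is meters per second, so
thermal motion can be neglected. The rotation of the frame also shifts the gap by
$\Omega\cos\theta/\gamma$. We choose the sense of rotation that widens the gap and
omit the shift.

When the axis passes an atom at distance $a$, one field component is swept at the
rate $b'v_\xi$. The other two have combined magnitude $(b^2+b'^2a^2)^{1/2}$. A
stretched spin state survives with probability $(1-p_{\rm LZ})^{2F}\ge1-2Fp_{\rm LZ}$
\cite{Majorana}, where
\[
p_{\rm LZ}=\exp\left[-\frac{\pi\gamma(b^2+b'^2a^2)}{2b'v_\xi}\right].
\]
Integrating the flux $\rho v_\xi$ over $a$ and $\xi$ bounds the loss rate per atom:
\begin{equation}
\Gamma_f\le2F\sqrt{\frac{2}{\gamma b'}}\int d\xi\,\rho\,v_\xi^{3/2}
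e^{-\pi\gamma b^2/2b'v_\xi}.
\label{eq:flux}
\end{equation}

On the axis, the magnetic part of $u$ is $\mu b'|\xi|$ times
\[
\frac{1}{3\pi}\int_0^{2\pi}\!\sqrt{(1-\cos\phi)(2+\cos\phi)}\,d\phi=0.763 .
\]
Thus $u\ge\kT|\xi|/l_a$ there, with $l_a=\kT/(0.763\,\mu b'-mg/\sqrt3)$. The
potential of Eqn.~\ref{eq:U} lies between $u$ and $u+\mu b$, and $Z\ge8\pi l^3$.
It follows that $\rho\le e^{\beta-|\xi|/l_a}/8\pi l^3$ on the axis. The remaining
integral is an elementary Bessel function $K_{5/2}$:
\[
\int_0^\infty\!x^{3/2}e^{-x-q^2/4x}dx=\frac{3\sqrt\pi}{4}\Big(1+q+\frac{q^2}{3}\Big)e^{-q}.
\]
With $q^2=2\pi\gamma b^2/(b'l_a\Omega_s)$, we obtain
\begin{equation}
\Gamma_f\le\frac{3F\Omega_s}{4\sqrt{2\pi}}\frac{l_a^3}{l^3}
\sqrt{\frac{\Omega_s}{\gamma b'l_a}}\Big(1+q+\frac{q^2}{3}\Big)e^{\beta-q}.
\label{eq:flip}
\end{equation}
The loss falls exponentially with $b$, while its cost in Eqn.~\ref{eq:round}
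grows only algebraically.

\begin{table}[t]
\caption{Operating points for $\Omega=2\pi\times5$~kHz. $\Gamma_f$ is the bound of
Eqn.~\ref{eq:flip}. $\Gamma_m$ is the fit to the bare-quadrupole loss in
Ref.~\cite{Lin}, extrapolated where necessary. The coefficient reported in
Ref.~\cite{Dubessy} gives rates up to 20 times lower. The last column combines
Eqns.~\ref{eq:tau}, \ref{eq:onepercent} and~\ref{eq:round} with the gravity
factors of the isotropic trap (1.18) and the quadrupole (1.08).}
\label{tab:points}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$T$ ($\mu$K) & $b$ ($\mu$T) & $\beta$ & $q$ & $\Gamma_f$ (s$^{-1}$) & $\Gamma_m$ (s$^{-1}$) & $\tau\lesssim$\\ \hline
30 & 75 & 0.84 & 20.8 & $3.4\times10^{-4}$ & 0.19 & 1.05\\
10 & 45 & 1.51 & 21.6 & $5.5\times10^{-4}$ & 1.7 & 1.14\\
3 & 27 & 3.02 & 23.6 & $6.9\times10^{-4}$ & 19 & 1.35\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:points} lists three operating points. Even with bias and gravity
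included, the trap evaporates about 1.5 to 1.9 times faster than the idealized
Ioffe-Pritchard trap of Table~\ref{tab:compare}. The assumptions behind
Eqns.~\ref{eq:U} and~\ref{eq:flip} are met at all three points:
\begin{itemize}
\item The largest trap frequency, $\omega_0=(2\mu b'^2/3mb)^{1/2}$, is below
$\Omega/25$, and the smallest Larmor frequency exceeds $37\,\Omega$.
\item In a time $1/\Omega$, an atom with speed $v=(\kT/m)^{1/2}$ moves about 3\%
of the tip radius $b/b'$.
\item At the dominant distance $\xi\approx ql_a/2$ we have $b/b'\xi<0.17$, so the
passage of the axis is nearly straight.
\end{itemize}
An error of $0.01\,b'$ in the null eigenvalue of $G$ changes the gap at that
distance by about $15\uT$ at $30\uK$ and $2\uT$ at $3\uK$. Raising $b$ by the same
amount offsets it. We have not calculated the residual heating caused by the
modulation.

For large samples, these requirements are compatible with the limit
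$\beta\to0$ in which the optimum is approached. Let
$\varepsilon=\hbar/mvl\propto(D/N)^{1/3}$, and choose $\beta=\varepsilon^{1/5}$
and $\hbar\Omega/\kT=\varepsilon^{3/5}$. The four small ratios above then scale as
\[
\frac{\omega_0}{\Omega}\sim\frac{b}{b'\xi}\sim\varepsilon^{3/10},\quad
\frac{\Omega}{\gamma b}\sim\varepsilon^{2/5},\quad
\frac{vb'}{\Omega b}\sim\varepsilon^{1/5}.
\]
Meanwhile $q\sim\varepsilon^{-1/10}$, so $\Gamma_f/\Omega$ vanishes faster than any
power of $\varepsilon$.

\subsection{Evaporation}

In a fixed linear trap, $T^{9/2}\propto Ne^s$. At constant $y$,
Eqn.~\ref{eq:evap} then gives $N=N_0e^{(s-s_0)/\alpha}$ and
\begin{equation}
t=\frac{9}{(5\alpha-4)\Gamma_0}\left[1-e^{-(5\alpha-4)(s_0-s)/9\alpha}\right],
\label{eq:time}
\end{equation}
where $\Gamma_0$ is the initial evaporation rate. For the potential $U=fr$, this
is the shortest time that Eqn.~\ref{eq:Tmax} allows at that $y$.

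Lin {\it et al.} end their magnetic stage with $8\times10^7$ atoms at $30\uK$,
for which $s_0=14.2$. Moved adiabatically into the isotropic trap with $b\to0$,
including gravity, this cloud has $T=31\uK$. For $y=3$ and
$\sigma_{\rm el}=7.1\times10^{-16}\ {\rm m}^2$, we find
$\Gamma_0=0.16\ {\rm s}^{-1}$. The entropy reaches $s=3.6$, the critical value for
a harmonically trapped Bose gas, after 3.8~s with $4.4\times10^6$ atoms left. The
hybrid experiment reached threshold with $4\times10^6$ atoms after 7~s of transfer
and optical evaporation.

This comparison is only indicative. A finite bias lengthens the time, as
Table~\ref{tab:points} shows. The model also omits quantum statistics, three-body
loss and collisional opacity. The opacity $N\sigma_{\rm el}/8\pi l^2$ starts at
0.3 and passes 1 after about 80\% of the calculated time. The final stage would
therefore require decompression and would take longer than Eqn.~\ref{eq:time}
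indicates.

\section{Conclusion}

Within the adiabatic, time-averaged description, we have found the tightest
magnetic traps that have no field zero. With a static quadrupole and uniform
control fields, removing the zero costs exactly a factor of two in gradient. With
a modulated gradient of the same mean square, the best zero-free trap is 26\%
denser than the bare quadrupole and about 12\% denser than a guide rotating in a
plane. At realistic bias fields, a magic-angle guide keeps nearly the evaporation
speed of a loss-free quadrupole, with negligible calculated spin-flip loss down to
a tenth of the temperature at which the hybrid method leaves the magnetic trap.
Whether this shortens a complete BEC cycle must be settled by experiment.

\end{document}
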